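\documentclass[journal, onecolumn, 11pt]{IEEEtran}

\usepackage{mathtools, amsthm, amssymb}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PSC}{P_e^{\mathrm{SC}}}
\newcommand{\PUB}{P_e^{\mathrm{UB}}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{An Asymptotically Tight Lower Bound on the Probability of Error of Polar Codes over BMS Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
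\maketitle

\begin{abstract}
The probability of error of a polar code under successive-cancellation decoding is usually estimated by the union bound, the sum of the error probabilities of the non-frozen synthetic channels. Shuval and Tal gave a numerical procedure for bounding it from below, and conjectured that the union bound is asymptotically tight for every binary memoryless symmetric channel. We prove this conjecture. Our lower bound holds for every non-frozen set and involves only the error probabilities of single synthetic channels. Its ratio to the union bound tends to $1$ whenever the probability of error at block length $N$ is at most $2^{-N^{\beta}}$ for some fixed $\beta>0$. For the usual design at a positive rate below capacity, the relative error of the union bound is exactly $2^{-N^{1/2+o(1)}}$. It follows that freezing the worst synthetic channels is an asymptotically optimal design rule, and that the probability of error can be computed to within a factor $1+o(1)$ in polynomial time.
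\end{abstract}

\section{Introduction}
\IEEEPARstart{P}{olar} codes~\cite{Arikan} reach the capacity of any binary memoryless symmetric (BMS) channel under successive-cancellation (SC) decoding. The SC decoder fails when any one of its bit decisions is wrong. All of these decisions are made from the same channel outputs, so their errors are dependent, and adding up their probabilities overestimates the probability of failure. In this work we show that the overestimate is asymptotically negligible for every BMS channel. We recall the setting first, and then state the results and the main steps of the proof.

The polar transform turns two independent copies of a BMS channel $W$ into the channels
\begin{align*}
W^-(y_1,y_2|u_1) &= \frac12\sum_{u_2} W(y_1|u_1\oplus u_2)W(y_2|u_2),\\
W^+(y_1,y_2,u_1|u_2) &= \frac12 W(y_1|u_1\oplus u_2)W(y_2|u_2).
\end{align*}
After $n$ rounds there are $N=2^n$ \emph{synthetic channels} $W_1,\ldots,W_N$. We identify an index $a$ with the sequence in $\{-,+\}^n$ of transforms that produces $W_a$. The order of the indices is then the lexicographic order, with `$-$' before `$+$'. Channel $W_a$ has input $U_a$ and output $(Y_1^N,U_1^{a-1})$, where $U_1,\ldots,U_N$ are independent uniform bits. A code is specified by a nonempty \emph{non-frozen set} $\cA$, and the bits outside $\cA$ are known to the decoder.

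Let $\cE_a$ be the event that the maximum-likelihood decision for $W_a$ is wrong, when it is supplied with the true $U_1^{a-1}$. Ties may be resolved by any rule. Put $p_a=\Prob{\cE_a}$. The probability of error under SC decoding is (see~\cite[Proposition 2.1]{Sasoglu})
\[ \PSC(\cA)=\Prob{\bigcup_{a\in\cA}\cE_a}. \]
It lies between the trivial lower bound and the union bound,
\begin{equation}\label{eq_trivial}
\pmax(\cA)\triangleq\max_{a\in\cA}p_a\;\le\;\PSC(\cA)\;\le\;\sum_{a\in\cA}p_a\triangleq\PUB(\cA).
\end{equation}
A lower bound that accounts for all of $\cA$ is the Bonferroni inequality
\begin{equation}\label{eq_bonferroni}
\PSC(\cA)\ge\PUB(\cA)-\sum_{\substack{a,b\in\cA\\ a<b}}\Prob{\cE_a\cap\cE_b}.
\end{equation}

The two sides of~\eqref{eq_trivial} are within a factor $N$ of each other. This is enough to determine $\log\log(1/\PSC)$ up to $o(\sqrt n)$ at a fixed rate~\cite{AT,HMTU}. Finer estimates have been based on~\eqref{eq_bonferroni}. Mori and Tanaka~\cite{MT} described the pair probabilities by joint density evolution, which can be carried out exactly for the binary erasure channel (BEC). Also for the BEC, Bastani Parizi and Telatar~\cite{PT} found a recursion for the correlation coefficients of the erasure events. They showed that, outside a vanishing fraction of the indices, these coefficients decay faster than any power of $N$, and deduced a tightness result for the union bound. Their argument depends on all the synthetic channels being erasure channels.

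For general BMS channels, Shuval and Tal~\cite{ST} developed upgrading operations on pairs of synthetic channels. These give computable lower bounds on $\Prob{\cE_a\cup\cE_b}$, and through~\eqref{eq_bonferroni} on $\PSC$. The resulting bounds are numerically close to the union bound, but no estimate of the gap is proved. On this evidence it is conjectured in~\cite[Section X]{ST} that $\PUB/\PSC\to1$ for every BMS channel. More recent work estimates $\PSC$ by fitting a distribution to the number of errors~\cite{Liu} or by sampling~\cite{NA}. As far as we know, the conjecture has remained open.

Our main result is the following lower bound.

\begin{theorem}\label{thm_main}
For every BMS channel $W$ there is an $n_0$ such that, for all $n\ge n_0$ and every non-frozen set $\cA$,
\begin{equation}\label{eq_main}
\PSC(\cA)\ge\left(1-2\,\pmax(\cA)^{\theta_n}\right)\PUB(\cA),\qquad \theta_n=e^{-19\sqrt{n\ln n}}.
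\end{equation}
\end{theorem}

Note that $\theta_n=N^{-o(1)}$. Hence $\PUB/\PSC\to1$ along any sequence of codes with $\pmax\le2^{-N^\beta}$ for a fixed $\beta>0$. The code need not be designed for $W$, and its rate may approach capacity polynomially fast, as in~\cite{MHU}. No indices are excluded. This matters even for the BEC, because a vanishing fraction of the indices can carry most of the sum $\PUB$.

Call $\cA$ a \emph{standard design} if $p_a\le p_b$ whenever $a\in\cA$ and $b\notin\cA$. For such codes we obtain the conjecture together with its rate of convergence.

\begin{theorem}\label{thm_rate}
Let $W$ be a BMS channel of capacity $C\in(0,1)$, and let $0<R_1\le R_2<C$. If $\cA_n$ is a standard design of length $N=2^n$ with rate in $[R_1,R_2]$, then
\[ 1-\frac{\PSC(\cA_n)}{\PUB(\cA_n)}=2^{-N^{1/2+o(1)}}. \]
\end{theorem}

By~\eqref{eq_bonferroni}, the task is to show that $\Prob{\cE_a\cap\cE_b}$ is much smaller than $\sqrt{p_ap_b}$ for \emph{every} pair $a<b$ of good channels. This is done in four steps.
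\begin{enumerate}
\item Bound $\Prob{\cE_a\cap\cE_b}$ by either of two scalar parameters of the pair. Both obey recursions driven by the transforms of $b$ alone (Section~\ref{sec_pairs}).
\item Show that a `$-$'-transform can only contract the exponentially tilted distribution of the log-likelihood ratio. This controls the losses in the two recursions (Section~\ref{sec_tilt}).
\item Show that the descendants of a channel other than the BEC cannot come too close to a BEC. This gives one of the recursions an initial value below $1$ (Section~\ref{sec_bec}).
\item Choose between the two parameters according to where $a$ and $b$ first differ, and sum over all pairs (Section~\ref{sec_bound}).
\end{enumerate}
Theorem~\ref{thm_rate} and the other consequences are derived in Section~\ref{sec_consequences}.

\section{Overview of the Method}
Follow the sequence of transforms that leads to a very good channel $W_b$. From some point on, the Bhattacharyya parameter is small. After that point, our two pair parameters are roughly squared by each `$+$'-transform of $b$, and the question is how much the `$-$'-transforms can undo.

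Suppose that $a$ separates from $b$ late. Then the first parameter starts out so small that we can afford to lose a constant factor at every step. Suppose instead that $a$ separates early. Here we use the order of decoding: the output of the b-channel contains both the output and the input of the a-channel. Whatever uncertainty the b-channel has about its own input is therefore invisible to the a-channel. Unless the b-channel is a BEC, this makes the second parameter smaller than $1$. The margin may be slim, so we must bound it from below and show that almost none of it is lost afterwards.

Several ingredients come from earlier work. The division of pairs by the length of their common prefix is from~\cite{PT}. Tracking a conditional Bhattacharyya parameter of the b-channel was proposed in~\cite[Section X]{ST}, and our second parameter is a normalized second moment of such a quantity. The comparison of squaring steps with constant-factor steps goes back to~\cite{AT}. Exponential tilting is the standard tool for sharp large-deviation estimates~\cite{BR}, and the calculus of $D$-values is developed in~\cite[Chapter 4]{RU}.

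\subsection{Notation}
Theorem~\ref{thm_main} is trivial if $W$ is noiseless (all $p_a=0$) or useless (all $p_a=1/2$). From now on we fix a channel $W$ that is neither. Its output alphabet need not be finite. ``For large $n$'' means for all $n$ above a threshold that depends only on $W$, and we put
\[ r=\sqrt{n\ln n}. \]

The letters $s,t$ denote sign sequences, and $\varnothing$ is the empty sequence, so $W_\varnothing=W$. For $t$ of length $k$, let $U_t$ and $O_t$ be the input and output of $W_t$ in the construction of length $2^k$. Let
\[ L_t=\ln\frac{P_{U_t|O_t}(U_t\,|\,O_t)}{P_{U_t|O_t}(U_t\oplus1\,|\,O_t)}\in(-\infty,\infty] \]
be the log-likelihood ratio in favor of the bit that was sent. Thus $\cE_a\subseteq\{L_a\le0\}$.

The construction of length $2^{k+1}$ is made of two independent constructions of length $2^k$. We mark the variables of the second copy with a prime. The SC recursion~\cite[Section VIII]{Arikan} states that, simultaneously for all $t$ of length $k$,
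\begin{equation}\label{eq_recursion}
\tanh\frac{L_{t-}}2=\tanh\frac{L_t}2\,\tanh\frac{L_t'}2,\qquad L_{t+}=L_t+L_t'.
\end{equation}
The first identity can be written as $e^{-L_{t-}}=(e^{-L_t}+e^{-L'_t})/(1+e^{-L_t-L'_t})$. Consequently,
\begin{equation}\label{eq_subadditive}
e^{-\gamma L_{t-}}\le e^{-\gamma L_t}+e^{-\gamma L'_t},\qquad 0<\gamma\le1.
\end{equation}
When a single $t$ is under discussion we drop it, and write $L,L_-,L_+$ for $L_t,L_{t-},L_{t+}$. The same convention applies to all other quantities.

\subsection{Parameters of a Single Channel}
Let $d=\tanh(|L|/2)$ be the absolute $D$-value, and let $z=\sqrt{1-d^2}=\sech(L/2)$. Both are functions of the output $O$. Given $O$, the variable $L$ equals $\pm|L|$ with probabilities $(1\pm d)/2$. Hence
\begin{equation}\label{eq_condz}
\E\big[e^{-L/2}\,\big|\,O\big]=z .
\end{equation}
We use the parameters
\[ Z=\E z=\E e^{-L/2},\qquad h=\ln\frac1Z,\qquad x=\E z^2,\qquad \kappa=\frac xZ,\qquad m=\frac{\E e^{-L/4}}{\sqrt Z}. \]
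Here $Z$ is the Bhattacharyya parameter, and $m\le1$ by the Cauchy--Schwarz inequality. The probability of error is $p=\E(1-d)/2$. Therefore
\begin{equation}\label{eq_basic}
Z^2\le x\le Z,\qquad 2p\le x\le4p,\qquad \Prob{L\le0}\le Z.
\end{equation}
By~\eqref{eq_recursion},
\begin{equation}\label{eq_zminus}
z_-^2=z^2+z'^2-z^2z'^2,\qquad\text{so}\qquad \max\{z,z'\}\le z_-\le z+z'.
\end{equation}
Thus $Z_+=Z^2$ and $Z\le Z_-\le2Z$, and every synthetic channel has $0<Z<1$. Together with~\eqref{eq_subadditive}, this gives
\begin{equation}\label{eq_steps}
h_+=2h,\qquad h-\ln2\le h_-\le h,\qquad m_+=m^2,\qquad m_-\le2m.
\end{equation}

We solve all our recursions by the following observation.

\begin{lemma}\label{lem_iterate}
Let $c\ge1$ and $y_0,\ldots,y_\ell\ge0$. Suppose that $y_{j+1}\le y_j^2$ for $w$ values of $j$, and that $y_{j+1}\le cy_j$ for the others. Then $y_\ell\le(c^\ell y_0)^{2^w}$.
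\end{lemma}
\begin{IEEEproof}
The quantity $c^{\ell-j}y_j$ is at most squared by a step of the first kind, and is not increased by a step of the second kind.
\end{IEEEproof}

\section{Parameters of Two Dependent Channels}\label{sec_pairs}
In this section we define two measures of the dependence between synthetic channels. We show that each of them bounds the probability of a joint error, and then follow them through one polarization step.

\begin{definition}[Pair parameters]
For $s,t$ of equal length, let $\zeta_{s,t}=\E[e^{-L_t/2}\,|\,L_s]$ and
\[ B_{s,t}=\frac{\E\, e^{-(L_s+L_t)/4}}{\sqrt{Z_sZ_t}},\qquad \chi_{s,t}=\frac{\E\,\zeta_{s,t}^2}{Z_t}. \]
\end{definition}

\begin{lemma}\label{lem_joint}
We have $\Prob{L_s\le0,\ L_t\le0}\le\sqrt{Z_sZ_t}\,\min\{B_{s,t},\sqrt{\chi_{s,t}}\}$.
\end{lemma}
\begin{IEEEproof}
On the event in question $e^{-(L_s+L_t)/4}\ge1$, which gives the first bound. For the second, let $I$ be the indicator of $\{L_s\le0\}$. The probability is at most
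\[ \E[Ie^{-L_t/2}]=\E[I\zeta_{s,t}]\le\sqrt{\E I\cdot\E\zeta_{s,t}^2}\le\sqrt{Z_sZ_t\chi_{s,t}}, \]
by the Cauchy--Schwarz inequality and~\eqref{eq_basic}.
\end{IEEEproof}

\begin{lemma}\label{lem_B}
For $s,t$ of equal length and $\alpha\in\{-,+\}$,
\[ B_{s\alpha,t+}\le\max\{B_{s,t}^2,\,2B_{s,t}m_t\},\qquad B_{s\alpha,t-}\le2B_{s,t}+2m_t. \]
Moreover, $B_{t-,t+}\le2m_t$.
\end{lemma}
\begin{IEEEproof}
Put $f_t=e^{-L_t/4}/\sqrt{Z_t}$, so that $\E f_t=m_t$ and $\E f_sf_t=B_{s,t}$. We have $f_{t+}=f_tf_t'$. By~\eqref{eq_subadditive} and $Z_{t-}\ge Z_t$, we also have $f_{t-}\le f_t+f'_t$. The same holds for $s$. Since the two copies are independent,
\begin{align*}
B_{s+,t+}&=B_{s,t}^2, & B_{s-,t+}&\le2B_{s,t}m_t,\\
B_{s+,t-}&\le2B_{s,t}m_s, & B_{s-,t-}&\le2B_{s,t}+2m_sm_t.
\end{align*}
The lemma follows from $m_s\le1$ and $B_{t,t}=1$.
\end{IEEEproof}

The parameter $B$ may lose a constant factor in a `$-$'-transform. In contrast, $\chi$ loses almost nothing when $m_t$ and $Z_t$ are small.

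\begin{lemma}\label{lem_chi}
For $s,t$ of equal length and $\alpha\in\{-,+\}$,
\[ \chi_{s\alpha,t+}\le\chi_{s,t}^2,\qquad\text{and, if $m_t<1$,}\qquad \chi_{s\alpha,t-}\le\frac{\chi_{s,t}+Z_t}{1-m_t^2}. \]
\end{lemma}
\begin{IEEEproof}
Write $\zeta=\zeta_{s,t}$. The variable $L_{s\alpha}$ is a function of $(L_s,L_s')$. By Jensen's inequality, conditioning on $(L_s,L'_s)$ instead of $L_{s\alpha}$ can only increase the second moment of a conditional expectation. By independence and~\eqref{eq_subadditive},
\[ \E[e^{-L_{t+}/2}\,|\,L_s,L'_s]=\zeta\zeta',\qquad \E[e^{-L_{t-}/2}\,|\,L_s,L'_s]\le\zeta+\zeta'. \]
The first claim follows from $\E(\zeta\zeta')^2=\chi_{s,t}^2Z_t^2$ and $Z_{t+}=Z_t^2$.

Next, $\E(\zeta+\zeta')^2=2Z_t(\chi_{s,t}+Z_t)$. By~\eqref{eq_zminus},
\[ z_{t-}\ge z_t+z_t'-\min\{z_t,z'_t\}\ge z_t+z'_t-\sqrt{z_tz_t'}. \]
Also $z_t\le2e^{-L_t/2}$, so $(\E\sqrt{z_t})^2\le2m_t^2Z_t$. Hence $Z_{t-}\ge2Z_t(1-m_t^2)$, and the second claim follows.
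\end{IEEEproof}

To make use of Lemma~\ref{lem_chi} we need an initial value smaller than $1$. We say that $W$ is a BEC if $z_\varnothing\in\{0,1\}$ with probability $1$.

\begin{lemma}\label{lem_start}
Let $s<t$ have equal length. Then $\chi_{s,t}\le\kappa_t$. If $W$ is a BEC, then also $\chi_{s,t}\le Z_t+1/9$.
\end{lemma}
\begin{IEEEproof}
Since $s<t$, the output $O_t$ contains $(O_s,U_s)$ and so determines $L_s$. By~\eqref{eq_condz}, $\zeta_{s,t}=\E[z_t\,|\,L_s]$. Thus $\E\zeta_{s,t}^2\le\E z_t^2=\kappa_tZ_t$.

If $W$ is a BEC, then $L_s,L_t\in\{0,\infty\}$, and $z_s,z_t$ are the erasure indicators of the two channels. By~\cite[Properties 1 and 3]{PT}, the correlation coefficient $\rho$ of the erasure indicators of two distinct synthetic channels of the same length satisfies $0\le\rho\le1/3$. As $z_s$ takes only two values, $\zeta_{s,t}=\E[z_t\,|\,z_s]$ is the linear regression of $z_t$ on $z_s$. Therefore $\E\zeta_{s,t}^2=Z_t^2+\rho^2Z_t(1-Z_t)$, which gives the claim.
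\end{IEEEproof}

What remains concerns one channel at a time. We must show that $m_t$ becomes very small and that, unless $W$ is a BEC, $\kappa_t$ is not too close to $1$.

\section{Tilted Synthetic Channels}\label{sec_tilt}
In this section we express $\kappa$ and $m$ through a tilted distribution of $L$. We establish a monotonicity property of this distribution and apply it to each of the two parameters.

\subsection{The Tilted Distribution}
\begin{definition}[Tilted distribution]
The tilted distribution of a synthetic channel is the probability measure $\mu$ on $\mathbb R$ given by
\[ \mu(\mathrm dl)=\frac{e^{-l/2}}{Z}\,\Prob{L\in\mathrm dl}. \]
\end{definition}
For finite $L$ we have $\frac{1+d}2e^{-|L|/2}=\frac{1-d}2e^{|L|/2}=z/2$. Hence $\mu$ is symmetric about $0$, and
\begin{equation}\label{eq_sizebias}
\int g\big(\sech(l/2)\big)\dd\mu=\frac{\E[z\,g(z)]}Z
\end{equation}
for bounded $g$. From the definition and~\eqref{eq_recursion},
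\begin{equation}\label{eq_mu}
Z\int e^{l/2}\dd\mu=\Prob{L<\infty}\le1,\qquad \mu_+=\mu*\mu.
\end{equation}
There is no equally simple formula for $\mu_-$. The following inequality takes its place.

\begin{lemma}\label{lem_monotone}
Let $f\ge0$ be an even function that is nondecreasing on $[0,\infty)$. Then $\int f\dd\mu_-\le\int f\dd\mu$.
\end{lemma}
\begin{IEEEproof}
By monotone convergence we may assume that $f$ is bounded. Write $f(l)=g(\sech(l/2))$, with $g$ bounded and nonincreasing on $[0,1]$. Define $\varphi(0,z')=0$ and, for $z>0$,
\[ \varphi(z,z')=\frac{z\,(1-z'^2/2)}{z_-}=\frac{1-z'^2/2}{\sqrt{1-z'^2+z'^2/z^2}}. \]
This function takes values in $[0,1]$ and is nondecreasing in $z$. By~\eqref{eq_zminus},
\[ z_-=z\,\varphi(z,z')+z'\varphi(z',z). \]
Let $\bar\varphi(z)$ be the average of $\varphi(z,z')$ over $z'$. It is nondecreasing, and $Z_-=2\,\E[z\bar\varphi(z)]$. Now
\begin{align*}
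\E[z_-g(z_-)]&=2\,\E[z\,\varphi(z,z')\,g(z_-)]\\
&\overset{(a)}{\le}2\,\E[z\,\bar\varphi(z)\,g(z)]\\
&\overset{(b)}{\le}2\,\E[z\,\bar\varphi(z)]\cdot\frac{\E[z\,g(z)]}Z=Z_-\frac{\E[z\,g(z)]}Z.
\end{align*}
Step $(a)$ uses $z_-\ge z$. Step $(b)$ is Chebyshev's association inequality: under the probability measure $z\,\mathrm d\mathbb P/Z$, the nondecreasing function $\bar\varphi(z)$ and the nonincreasing function $g(z)$ have nonpositive covariance. Dividing by $Z_-$ and using~\eqref{eq_sizebias} completes the proof.
\end{IEEEproof}

\subsection{Probability of Error versus Bhattacharyya Parameter}
Lemma~\ref{lem_joint} is stated in terms of $Z$, whereas the union bound is stated in terms of $p$. The general inequality $p\ge Z^2/4$ is far too weak to connect them. Synthetic channels satisfy a much better one.

\begin{lemma}\label{lem_kappa}
If $t$ has length at most $n$, then
\begin{equation}\label{eq_kappa}
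1/\kappa_t\le\max\{1/\kappa_\varnothing,\ 8(h_t+n+4)\}.
\end{equation}
In particular, for large $n$, every such $t$ satisfies $Z_t\le N^2p_t$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq_sizebias}, $\kappa=\int\sech(l/2)\dd\mu$. Lemma~\ref{lem_monotone} with $f(l)=1-\sech(l/2)$ gives $\kappa_-\ge\kappa$.

Consider a `$+$'-transform. By~\eqref{eq_mu} and Markov's inequality, $\mu\{l>2h+3\}\le e^{-3/2}<1/4$. By symmetry, the interval $[-2h-3,2h+3]$ has measure at least $1/2$. Divide it into $J\le2h+4$ intervals of length at most $2$. By the Cauchy--Schwarz inequality, two independent samples $l,l'$ from $\mu$ fall in the same interval with probability at least $1/(4J)$. By symmetry, $l-l'$ has distribution $\mu_+$. Since $\sech(1)>1/2$,
\[ \kappa_+\ge\frac1{8(2h+4)}=\frac1{8(h_++4)}. \]

If $t$ contains no `$+$', then $\kappa_t\ge\kappa_\varnothing$. Otherwise, let $s$ be the prefix of $t$ that ends at its last `$+$'. Then $\kappa_t\ge\kappa_s\ge1/(8(h_s+4))$, and $h_s\le h_t+n$ by~\eqref{eq_steps}. This proves~\eqref{eq_kappa}. Finally, $Z_t\le4p_t/\kappa_t$ by~\eqref{eq_basic}, and $h_t\le Nh_\varnothing$ by~\eqref{eq_steps}, which gives the last claim.
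\end{IEEEproof}

\subsection{Decay of the Parameter $m$}
The bounds on $m$ in~\eqref{eq_steps} are of no use until $m$ is already small. We get around this by tracking a moment of much lower order, on which `$-$'-transforms have little effect.

\begin{proposition}\label{prop_m}
Suppose that $h_s\ge20n$. Let $t$ be obtained by appending to $s$ at most $n$ signs, $w$ of which are `$+$'. Then
\[ Z_t\le m_t^2\le\exp(-2^w/3). \]
\end{proposition}
\begin{IEEEproof}
For $0<\gamma\le1/2$, let
\[ M(\gamma)=\int(Z^2e^l)^\gamma\dd\mu=Z^{2\gamma}\int\cosh(\gamma l)\dd\mu. \]
Then $m=M(1/4)\ge\sqrt Z$, which is the first inequality. By~\eqref{eq_mu}, Lemma~\ref{lem_monotone}, and $Z_-\le2Z$,
\[ M(1/2)\le1,\qquad M_+(\gamma)=M(\gamma)^2,\qquad M_-(\gamma)\le4^\gamma M(\gamma). \]

Take $\gamma=1/(10n)$. We split the integral defining $M_s(\gamma)$ at $0$, and apply H\"older's inequality on the positive half-line, whose measure is at most $1/2$. This gives
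\[ M_s(\gamma)\le Z_s^{2\gamma}+\mu_s\{l>0\}^{1-2\gamma}M_s(1/2)^{2\gamma}\le e^{-4}+2^{-4/5}. \]
We have $4^{\gamma n}=2^{1/5}$ and $2^{1/5}(e^{-4}+2^{-4/5})<0.7<e^{-1/3}$. Lemma~\ref{lem_iterate} therefore yields $M_t(\gamma)\le\exp(-2^w/3)$.

It remains to pass from $\gamma$ to $1/4$. Write $1/4=\lambda\gamma+(1-\lambda)/2$, where $\lambda=1/(2-4\gamma)\in[1/2,1]$. By H\"older's inequality and $M_t(\gamma)\le 1$,
\[ m_t\le M_t(\gamma)^\lambda M_t(1/2)^{1-\lambda}\le M_t(\gamma)^{1/2}, \]
which is the second inequality.
\end{IEEEproof}

\section{Distance from the Erasure Channel}\label{sec_bec}
In this section we bound $1-\kappa_t$ from below when $W$ is not a BEC. This quantity is awkward to track directly, since it can shrink throughout a long run of `$-$'-transforms. We use instead a measure of distance from the BEC that `$-$'-transforms never decrease.

\begin{definition}[Distance from the BEC]
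For a synthetic channel, let
\[ \Delta=\E[z^2d^2]=\E[d^2-d^4],\qquad \nu=\frac{\Delta}{x(1-x)}. \]
\end{definition}
Since $\Delta=x-\E z^4\le x-x^2$, we have $0\le\nu\le1$. The value $0$ is attained exactly by erasure channels, and the value $1$ by binary symmetric channels (BSCs). The next lemma is a direct computation, which we carry out in the Appendix.

\begin{lemma}\label{lem_nu}
Every synthetic channel satisfies the following.
\begin{enumerate}
\item $\nu_-\ge\nu$.
\item $\nu_+\ge\kappa^2\nu/8$.
\item If $\nu\le x/7$, then $\nu_+\ge\nu$.
\end{enumerate}
\end{lemma}

Thus a small $\nu$ can decrease only when a `$+$'-transform is applied to a channel that is already very good. Such a step doubles a large $h$, and many `$-$'-transforms are needed to bring $h$ back down. So these steps must be rare, unless $h$ ends up very large.

\begin{proposition}\label{prop_gap}
Suppose that $W$ is not a BEC. For large $n$, every $t$ of length at most $n$ with $1\le h_t\le n^3$ satisfies
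\[ \kappa_t\le1-e^{-17r}. \]
\end{proposition}
\begin{IEEEproof}
Let $k$ be the length of $t$, and let a subscript $j$ refer to the prefix of $t$ of length $j$. By~\eqref{eq_steps}, $h_j\le n^3+n$ for all $j\le k$. Hence, by Lemma~\ref{lem_kappa}, for large $n$,
\begin{equation}\label{eq_kappaj}
\kappa_j\ge1/(9n^3),\qquad 0\le j\le k.
\end{equation}

Call the step from $j$ to $j+1$ \emph{costly} if it is a `$+$'-transform and $h_j\ge r$. To count these steps, let $H_j=h_j+j-n$. By~\eqref{eq_steps}, this sequence is increasing. It satisfies $H_0\ge-n$ and $H_k\le n^3$. A costly step increases it by at least $h_j\ge\max\{r,H_j\}$. So it exceeds $1$ after $\lceil n/r\rceil+1$ costly steps, and each further costly step at least doubles it. For large $n$, the number of costly steps is therefore at most
\[ n/r+2+3\log_2n\le2n/r. \]

Let $\tilde\nu_j=\min\{\nu_j,e^{-2r}\}$. Since $W$ is not a BEC, $\nu_0>0$, and so $\tilde\nu_0=e^{-2r}$ for large $n$. We claim that a step that is not costly does not decrease $\tilde\nu_j$. By items 1 and 3 of Lemma~\ref{lem_nu}, we need only consider a `$+$'-transform with $h_j<r$ and $\nu_j>x_j/7$. In that case, item 2 and~\eqref{eq_kappaj} give, for large $n$,
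\[ \nu_{j+1}\ge\frac{\kappa_j^2x_j}{56}=\frac{\kappa_j^3Z_j}{56}\ge\frac{e^{-r}}{56(9n^3)^3}\ge e^{-2r}, \]
which proves the claim.

In a costly step, item 2 and~\eqref{eq_kappaj} give $\tilde\nu_{j+1}\ge n^{-7}\tilde\nu_j$ for large $n$. Since $n\ln n=r^2$, we conclude that
\[ \nu_t\ge e^{-2r}\,n^{-14n/r}=e^{-16r}. \]

Finally, $z^2(1-z^2)\le2z(1-z)$, and $x_t\le Z_t\le1/2$ because $h_t\ge1$. Therefore
\[ 1-\kappa_t=\frac{\E[z_t(1-z_t)]}{Z_t}\ge\frac{\Delta_t}{2Z_t}=\frac{\nu_t\kappa_t(1-x_t)}2\ge\frac{e^{-16r}}{36n^3}, \]
and the right-hand side is at least $e^{-17r}$ for large $n$.
\end{IEEEproof}

\section{The Lower Bound}\label{sec_bound}
We now put the pieces together. We first bound the probability that two given synthetic channels both err, and then sum over the pairs in the non-frozen set.

\subsection{Joint Errors of Two Synthetic Channels}
\begin{theorem}\label{thm_pair}
Let $\vartheta=e^{-18r}$. For large $n$, all indices $a<b$ in $\{-,+\}^n$ satisfy
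\[ \Prob{\cE_a\cap\cE_b}\le\Prob{L_a\le0,\ L_b\le0}\le2\sqrt{Z_aZ_b}\;Z_b^{\vartheta}. \]
\end{theorem}
\begin{IEEEproof}
The first inequality is clear. If $h_b\le n^3$, then $Z_b^\vartheta\ge1/2$ for large $n$, and the second follows because the probability is at most $\min\{Z_a,Z_b\}$. So assume that $h_b>n^3$. By Lemma~\ref{lem_joint}, it suffices to show that one of $B_{a,b}$ and $\sqrt{\chi_{a,b}}$ is at most $Z_b^\vartheta$.

Let $h_j,Z_j,m_j$ refer to the prefix of $b$ of length $j$. Let $B_j,\chi_j$ refer to the prefixes of $a$ and $b$ of length $j$, in this order.

Let $k_0$ be the first $j$ with $h_j\ge20n$. For large $n$ we have $k_0\ge1$, and so $h_{k_0}<40n$. Let $v$ be the integer with $24n\le2^v<48n$. Applying at most $v$ `$+$'-transforms and any number of `$-$'-transforms from position $k_0$ keeps $h$ below $1920n^2$, which is at most $n^3$ for large $n$. As $h_b>n^3$, the sequence $b$ has at least $v$ plus signs after position $k_0$. Let $k$ be the position of the $v$th of them. Then
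\begin{equation}\label{eq_hk}
19n\le h_k\le n^3.
\end{equation}

For $k\le j\le n$, let $w_j$ be the number of plus signs of $b$ in positions $k+1,\ldots,j$, and put
\[ w=w_n,\qquad \omega_j=\exp(-4n\,2^{w_j}). \]
Proposition~\ref{prop_m}, applied from position $k_0$, gives
\begin{equation}\label{eq_omega}
Z_j\le m_j^2\le\exp(-2^{v+w_j}/3)\le\omega_j^2,\qquad k\le j\le n.
\end{equation}
Moreover, $h_b\le2^wh_k\le2^wn^3$, that is,
\begin{equation}\label{eq_convert}
\exp(-2^w)\le Z_b^{1/n^3}.
\end{equation}
Let $i$ be the length of the longest common prefix of $a$ and $b$. In position $i+1$, the sequence $a$ has a `$-$' and $b$ has a `$+$'.

\emph{Case 1: $i\ge k$.} For $j>i$, let $y_j=2\max\{B_j,m_j\}$. By the last claim of Lemma~\ref{lem_B}, \eqref{eq_steps}, and~\eqref{eq_omega}, we have $y_{i+1}\le4\omega_i$. By Lemma~\ref{lem_B} and~\eqref{eq_steps}, whatever the signs of $a$ are,
\[ y_{j+1}\le\begin{cases}y_j^2,&\text{if $b$ has a `$+$' in position $j+1$,}\\ 4y_j,&\text{otherwise.}\end{cases} \]
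After position $i+1$ there are at most $n-1$ signs of $b$, and $w-w_i-1$ of them are plus signs. Also, $4^n\omega_i\le\exp(-2n\,2^{w_i})$. By Lemma~\ref{lem_iterate} and~\eqref{eq_convert},
\[ B_{a,b}\le y_n\le(4^n\omega_i)^{2^{w-w_i-1}}\le\exp(-n2^w)\le Z_b^{1/n^2}. \]
For large $n$ we have $1/n^2\ge\vartheta$, so $B_{a,b}\le Z_b^\vartheta$.

\emph{Case 2: $i<k$.} Now the prefix of $a$ of length $k$ strictly precedes that of $b$. Put $\eta=e^{-17r}$. We claim that $\chi_k\le1-\eta$ for large $n$. If $W$ is not a BEC, this follows from Lemma~\ref{lem_start}, Proposition~\ref{prop_gap}, and~\eqref{eq_hk}. If $W$ is a BEC, Lemma~\ref{lem_start} and~\eqref{eq_hk} give the stronger bound $\chi_k\le e^{-19n}+1/9$.

For $j\ge k$, let $y_j=\chi_j+\omega_j$. If $b$ has a `$+$' in position $j+1$, then $\omega_{j+1}=\omega_j^2$, and Lemma~\ref{lem_chi} gives $y_{j+1}\le\chi_j^2+\omega_j^2\le y_j^2$. Otherwise $\omega_{j+1}=\omega_j$, and Lemma~\ref{lem_chi} and~\eqref{eq_omega} give
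\[ y_{j+1}\le\frac{\chi_j+\omega_j^2}{1-\omega_j^2}+\omega_j\le\frac{(\chi_j+\omega_j)(1+\omega_j)}{1-\omega_j^2}=\frac{y_j}{1-\omega_j}\le\frac{y_j}{1-e^{-4n}}. \]
Since $ne^{-4n}=o(\eta)$, Lemma~\ref{lem_iterate} yields, for large $n$,
\[ \chi_{a,b}\le y_n\le\left(\frac{1-\eta+e^{-4n}}{(1-e^{-4n})^n}\right)^{2^w}\le(1-\eta/2)^{2^w}. \]
By~\eqref{eq_convert}, $\sqrt{\chi_{a,b}}\le\exp(-\eta2^w/4)\le Z_b^{\eta/(4n^3)}$. For large $n$ we have $\eta/(4n^3)\ge\vartheta$, so $\sqrt{\chi_{a,b}}\le Z_b^\vartheta$.
\end{IEEEproof}

\subsection{Lower Bound for the Entire Non-Frozen Set}
\begin{IEEEproof}[Proof of Theorem~\ref{thm_main}]
Write $\pmax=\pmax(\cA)$. If $\pmax^{\theta_n}\ge1/2$, the right-hand side of~\eqref{eq_main} is not positive and there is nothing to prove. Assume otherwise. Since $\vartheta=e^r\theta_n$, and $e^r-1\ge3n$ for large $n$,
\begin{equation}\label{eq_absorb}
\pmax^\vartheta=\pmax^{\theta_n}\big(\pmax^{\theta_n}\big)^{e^r-1}\le N^{-3}\pmax^{\theta_n}.
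\end{equation}
For large $n$ we also have $N^{2\vartheta}\le2$. By Theorem~\ref{thm_pair} and Lemma~\ref{lem_kappa}, any $a<b$ in $\cA$ satisfy
\[ \Prob{\cE_a\cap\cE_b}\le2N^2\sqrt{p_ap_b}\,(N^2\pmax)^\vartheta\le2N^2\pmax^\vartheta\,(p_a+p_b). \]
Each index belongs to fewer than $N$ pairs. Summing and using~\eqref{eq_absorb},
\begin{equation}\label{eq_pairsum}
\sum_{\substack{a,b\in\cA\\ a<b}}\Prob{\cE_a\cap\cE_b}\le2\,\pmax^{\theta_n}\,\PUB(\cA).
\end{equation}
The theorem now follows from~\eqref{eq_bonferroni}.
\end{IEEEproof}

\begin{remark}
The left-hand side of~\eqref{eq_pairsum} bounds the probability that two or more of the events $\cE_a$, $a\in\cA$, occur. Hence, when $\pmax^{\theta_n}\to0$, correcting a single bit decision repairs all but a vanishing fraction of the SC decoding failures.
\end{remark}

\begin{remark}
The proof uses only~\eqref{eq_recursion} and the conditional distribution of $L_t$ given $O_t$. With uniform inputs, neither requires $W$ to be symmetric. Theorem~\ref{thm_main} therefore holds for every binary-input memoryless channel, with the probability of error averaged over uniformly chosen frozen bits.
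\end{remark}

\section{Consequences}\label{sec_consequences}
In this section we apply Theorem~\ref{thm_main} to standard designs, to the choice of the non-frozen set, and to the computation of the probability of error.

\subsection{The Rate of Convergence}
The lower estimate in Theorem~\ref{thm_rate} needs a pair of channels that do err together. Two channels with a common parent will serve.

\begin{lemma}\label{lem_siblings}
If $a=s-$ and $b=s+$, then $\Prob{\cE_a\cap\cE_b}\ge p_b/2$.
\end{lemma}
\begin{IEEEproof}
Condition on the outputs of the two copies of $W_s$. Let $q\le q'\le1/2$ be the conditional error probabilities of their hard decisions, in increasing order. When $U_a$ equals the sum of the hard decisions, the two values of $(U_a,U_b)$ have probabilities $(1-q)(1-q')$ and $qq'$. When it does not, they have probabilities $q'(1-q)$ and $q(1-q')$. In each case the b-channel errs on the less likely value, so $\cE_b$ has conditional probability $qq'+q(1-q')=q$.

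If $q'<1/2$, the a-channel errs in the second case, and $\cE_a\cap\cE_b$ has conditional probability $q(1-q')\ge q/2$. If $q'=1/2$, each case contributes $q/2$, so the resolution of the tie is immaterial. Averaging over the outputs proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm_rate}]
For each $\beta\in(0,1/2)$, the fraction of indices with $Z_a\le2^{-N^\beta}$ tends to $C$~\cite{AT,HMTU}. Since $R_2<C$, eventually $\pmax(\cA_n)\le2^{-N^\beta}$, and in particular $\PUB(\cA_n)\le1$. As $\theta_n=N^{-o(1)}$ and $\beta<1/2$ is arbitrary, Theorem~\ref{thm_main} gives
\[ 1-\PSC(\cA_n)/\PUB(\cA_n)\le2^{-N^{1/2-o(1)}}. \]

For the converse, let $w=\lceil n/2+n^{2/3}\rceil$, so that $2^w=N^{1/2+o(1)}$. Only $o(N)$ indices have more than $w$ plus signs. Since $R_1>0$, eventually some $t\in\cA_n$ has at most $w$ plus signs. By~\eqref{eq_basic} and~\eqref{eq_steps},
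\begin{equation}\label{eq_pmaxlower}
\pmax(\cA_n)\ge p_t\ge Z_t^2/4\ge\tfrac14\exp(-2^{w+1}h_\varnothing).
\end{equation}
Let $s$ consist of $w+2$ plus signs followed by $n-w-3$ minus signs, and let $a=s-$ and $b=s+$. By~\eqref{eq_basic} and~\eqref{eq_steps}, both $p_a$ and $p_b$ are at most $\exp(n-2^{w+2}h_\varnothing)$. This is eventually smaller than $p_t$, so $a,b\in\cA_n$. The sequence $b$ has $w+3$ plus signs. Thus, by Lemma~\ref{lem_siblings},
\[ \PUB(\cA_n)-\PSC(\cA_n)\ge\Prob{\cE_a\cap\cE_b}\ge Z_b^2/8\ge\tfrac18\exp(-2^{w+4}h_\varnothing)=2^{-N^{1/2+o(1)}}. \]
Dividing by $\PUB(\cA_n)\le1$ completes the proof.
\end{IEEEproof}

\begin{remark}
The gain over the trivial bound can be polynomial in $N$. Let $R_1<R_2$, and order the channels by increasing $p_a$. By~\eqref{eq_pmaxlower}, those of rank between $R_1N$ and $R_2N$ have $\ln(1/p_a)\le N^{1/2+o(1)}$. Hence some interval of length $1$ contains $\ln(1/p_a)$ for at least $N^{1/2-o(1)}$ of them. For the standard design that ends with the last of these, Theorem~\ref{thm_rate} gives $\PSC\ge N^{1/2-o(1)}\pmax$. In particular, for these codes no lower bound based on a bounded number of synthetic channels is asymptotically tight.
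\end{remark}

\begin{example}
The threshold $n_0$ in Theorem~\ref{thm_main} must depend on $W$. Fix $n$, let $W$ be a BSC, and let $\cA=\{1,2\}$. The common parent of $W_1$ and $W_2$ is equivalent to a BSC, with crossover probability $q$, say. By the proof of Lemma~\ref{lem_siblings}, $p_1=2q(1-q)$, $p_2=q$, and $\Prob{\cE_1\cap\cE_2}=q(1-q)$. As the crossover probability of $W$ tends to $0$, so does $\pmax$, but $\PSC/\PUB=(2-q)/(3-2q)$ tends to $2/3$.
\end{example}

\subsection{Optimality of the Standard Design}
A standard design minimizes the union bound among sets of its size. It is asked in~\cite[Section X]{ST} whether it also essentially minimizes the probability of error, for channels other than the BEC. It does.

\begin{corollary}\label{cor_design}
Let $n\ge n_0$, let $\cA^*$ be a standard design, and let $\cA$ be any set with $|\cA|=|\cA^*|$. Then
\[ \PSC(\cA)\ge\left(1-2\,\PUB(\cA^*)^{\theta_n}\right)\PSC(\cA^*). \]
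At a fixed positive rate below capacity, the factor in parentheses is at least $1-2^{-N^{1/2-o(1)}}$.
\end{corollary}
\begin{IEEEproof}
We may assume that the factor is positive and that $\PSC(\cA)\le\PSC(\cA^*)$. Then $\pmax(\cA)\le\PUB(\cA^*)$ by~\eqref{eq_trivial}. Apply Theorem~\ref{thm_main} to $\cA$, and use $\PUB(\cA)\ge\PUB(\cA^*)\ge\PSC(\cA^*)$. The last claim holds because $\PUB(\cA^*)\le N2^{-N^\beta}$ eventually, for each $\beta<1/2$.
\end{IEEEproof}

\subsection{Computing the Probability of Error}
Evaluating~\eqref{eq_main} requires no joint distributions. It requires only the numbers $p_a$, to small \emph{relative} error. For this we alternate polarization and quantization, as in~\cite{TV}, using a uniform grid of log-likelihood ratios.

\begin{proposition}\label{prop_compute}
Let $W$ be a fixed BMS channel with a finite output alphabet, and let $0<\epsilon<1$. Using $O(N^5/\epsilon^2)$ elementary operations on real numbers, one can compute $\hat p_1,\ldots,\hat p_N$ with $e^{-\epsilon}p_a\le\hat p_a\le e^\epsilon p_a$ for all $a$.
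\end{proposition}
\begin{IEEEproof}
Let $\delta=\epsilon/(2N)$, and represent each channel by the distribution of $|L|$. Before each transform, round every finite value of $|L|$ down to a multiple of $\delta$ and merge equal values. Let $\hat p_a$ be the error probabilities of the final channels.

A BMS channel is equivalent to a mixture of BSCs in which the receiver is told the component. The component with $|L|=\lambda$ has transition probabilities $1/(1+e^{\pm\lambda})$, whose logarithms are $1$-Lipschitz in $\lambda$. So rounding changes each transition probability by a factor between $e^{-\delta}$ and $e^\delta$. Merging then produces an equivalent channel.

The probability of error of a channel $V$ is $\frac12\sum_y\min_uV(y|u)$. For a descendant $j$ levels below the rounded channel, this is a nondecreasing function of the transition probabilities of that channel, homogeneous of degree $2^j$. One rounding thus changes it by a factor between $e^{-2^j\delta}$ and $e^{2^j\delta}$. Since $\sum_{j=1}^n2^j\delta\le\epsilon$, the accuracy is as claimed.

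A transform at most doubles the largest finite value of $|L|$, so all finite values are $O(N)$. Each rounded channel therefore has $O(N^2/\epsilon)$ values, and each of the fewer than $2N$ transforms takes $O(N^4/\epsilon^2)$ operations.
\end{IEEEproof}

Take $\epsilon=1/n$. By Theorem~\ref{thm_main}, the sum $\sum_{a\in\cA}\hat p_a$ then equals $(1+o(1))\PSC(\cA)$ along any sequence of codes with $\pmax^{\theta_n}\to0$.

\section{Discussion and Outlook}
The conjecture of~\cite{ST} holds for every BMS channel. In fact, the union bound is asymptotically tight for any sequence of non-frozen sets whose probability of error is at most $\exp(-e^{20\sqrt{n\ln n}})$. The proof never computes a joint distribution of two synthetic channels, because the dependence between them is controlled by single-channel parameters along the path of the later one.

Our results are asymptotic. We have not optimized the constants, and~\eqref{eq_main} becomes informative only far beyond practical block lengths. At lengths such as $N=1024$, the procedure of~\cite{ST} is still needed to obtain a useful lower bound.

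The following questions remain.
\begin{itemize}
\item Can $\theta_n$ be replaced by a negative power of $n$? The only superpolynomial loss in our argument occurs in Proposition~\ref{prop_gap}.
\item Is the union bound tight whenever it tends to $0$, however slowly? Summing a uniform bound over all pairs, as we have done, loses powers of $N$ and seems too crude for this.
\item Do similar results hold for larger kernels or non-binary inputs? Lemmas~\ref{lem_monotone} and~\ref{lem_nu} rely on the explicit form of~\eqref{eq_recursion}.
\end{itemize}

\appendix[Proof of Lemma~\ref{lem_nu}]
We use $\E d^2=1-x$, $\E d^4=1-x-\Delta$, and $\Delta=\nu x(1-x)$.

\emph{The `$-$'-transform.} Since $d_-=dd'$, we have $1-x_-=(1-x)^2$, $x_-=x(2-x)$, and
\[ \Delta_-=(1-x)^2-(1-x-\Delta)^2=\Delta(1-x)(2-\nu x). \]
Hence $\nu_-=\nu\,(2-\nu x)/(2-x)\ge\nu$, which is item 1.

\emph{The `$+$'-transform.} Put $u=dd'$. If $u=1$ then $z=z'=z_+=0$, and this event contributes $0$ to the expectations below. Suppose that $u<1$. Given $d$ and $d'$, the signs of $L$ and $L'$ agree with probability $(1+u)/2$, where a zero value is given a uniformly random sign. Thus, with probabilities $(1\pm u)/2$,
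\[ d_+=\frac{|d\pm d'|}{1\pm u},\qquad z_+=\frac{zz'}{1\pm u}. \]
It follows that
\[ x_+=\E\frac{z^2z'^2}{1-u^2},\qquad \Delta_+=\E[z^2z'^2G],\qquad G=\frac{(d+d')^2}{2(1+u)^3}+\frac{(d-d')^2}{2(1-u)^3}. \]
In particular $x_+\ge x^2$. Hence $1-x_+\le(1-x)(1+x)$, and
\begin{equation}\label{eq_nuplus}
\nu_+\ge\frac{\Delta_+}{x_+(1-x)(1+x)}.
\end{equation}
We also note that $\E[z^2z'^2(d^2+d'^2)]=2x\Delta$ and $\E[z^2z'^2u^2]=\Delta^2$.

For item 2, observe that $(d+d')^2\ge(d^2+d'^2)(1+u)$, because $d^2+d'^2\le2$. Keeping only the first term of $G$ gives $G\ge(d^2+d'^2)/8$, and so $\Delta_+\ge x\Delta/4$. Moreover, $x_+\le Z_+=x^2/\kappa^2$. By~\eqref{eq_nuplus},
\[ \nu_+\ge\frac{\kappa^2\nu}{4(1+x)}\ge\frac{\kappa^2\nu}8. \]

For item 3, convexity gives $(1\pm u)^{-3}\ge1\mp3u$. Hence $G\ge d^2+d'^2-6u^2$, and
\[ \Delta_+\ge2x\Delta-6\Delta^2=x\Delta\,\big(2-6\nu(1-x)\big). \]
Next, $1-u^2\ge\max\{z^2,z'^2\}\ge zz'$. By the Cauchy--Schwarz inequality,
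\[ x_+-x^2=\E\frac{z^2z'^2u^2}{1-u^2}\le\big(\E[zd^2]\big)^2\le\E[z^2d^2]\;\E[d^2]=\nu x(1-x)^2. \]
Assume that $\nu\le x/7$. Substituting the last two bounds in~\eqref{eq_nuplus},
\[ \nu_+\ge\nu\cdot\frac{2-6\nu(1-x)}{(1+x)\big(1+\nu(1-x)^2/x\big)}. \]
The numerator of the fraction exceeds its denominator by
\[ (1-x)\left(1-6\nu-\frac{\nu(1-x^2)}x\right)\ge(1-x)\left(1-\frac{7\nu}x\right)\ge0. \]
Thus $\nu_+\ge\nu$. \hfill\IEEEQED

\end{document}
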